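\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\st}{\mathrm{st}}

\title[Minimal $\W$-algebras are determined by an MLDE]{Minimal $\W$-algebras are determined by fourth order modular linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

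\begin{abstract}
We classify the strongly rational $\frac12\Z$-graded vertex operator algebras whose Ramond-twisted characters satisfy one of the fourth order modular linear differential equations of Kawasetsu and Sakai. Apart from the trivial algebra and the Lee--Yang model, they are the eight minimal $\W$-algebras of the Deligne exceptional series at level $-h^\vee/6$ and one more algebra, of central charge $24/5$, which belongs to the formal value $h^\vee=24$. The earlier characterization assumed seven further conditions and the non-resonance of the equation. None of these is assumed here.
\end{abstract}

\maketitle

\section{Introduction}

Modular linear differential equations (MLDEs) offer a way to recognize a rational vertex operator algebra (VOA) from its characters. The first result of this kind is due to Mathur, Mukhi and Sen \cite{MMS}, who found that the monic equations of order two single out the level one affine VOAs of the \emph{Deligne exceptional series}
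\[
A_1\subset A_2\subset G_2\subset D_4\subset F_4\subset E_6\subset E_7\subset E_8 .
\]
Versions for strongly rational VOAs were proved in \cite{KS,MNS}, and equations of order three were treated in \cite{FM}. In all these results the vacuum character is one of the solutions.

This is no longer so for a VOA $W=W^{(0)}\oplus W^{(1)}$ with a part $W^{(0)}$ of integral weights and a non-zero part $W^{(1)}$ of weights in $\frac12+\Z$. Here $W$ is a vertex algebra, not a superalgebra. The modular group then acts on the characters of the \emph{Ramond-twisted} modules, that is, the modules twisted by $e^{2\pi iL_0}$, and $W$ is not one of them.

Examples are the minimal $\W$-algebras $\W(\g)=\W_{-h^\vee/6}(\g,f_\theta)$ of the Deligne series, whose rationality was proved by Kawasetsu \cite{Kaw}. Kawasetsu and Sakai \cite{KS} showed that their Ramond-twisted characters satisfy
\begin{multline}\label{flat}
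D^4f-E_2D^3f+(3DE_2+p_1E_4)D^2f\\
-\Bigl(D^2E_2+\frac{p_1}{2}DE_4-p_2E_6\Bigr)Df+p_3E_8f=0\tag{$\flat_s$}
\end{multline}
with
\begin{equation}\label{svalue}
s=\frac{6(7h^\vee-18)}{5(h^\vee+6)}.
\end{equation}
Here $D=q\,d/dq$, the $E_k$ are the normalized Eisenstein series, and
\[
p_1=\frac{-25s^2+120s+1332}{7200},\quad p_2=\frac{(5s+6)^2}{14400},\quad p_3=\frac{(s-18)(s+6)(5s+6)^2}{8294400}.
\]

The main theorem of \cite{KS}, Theorem 8.1 there, is a converse under eight conditions (a)--(h). Condition (a) asks that the characters satisfy \eqref{flat} and that no two indicial roots differ by a non-zero integer. Condition (b) prescribes much of the answer: it asks that $W^{(0)}\cong U\otimes L(-3/5,0)$ and $W^{(1)}\cong P\otimes L(-3/5,3/4)$ for a rational VOA $U$ and a simple current $P$. Conditions (c)--(h) restrict the conformal weights, characters and decompositions of modules. It was left open whether any of the eight could be dropped.

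We show that the differential equation alone determines $W$. A $\Z$-graded VOA is \emph{strongly rational} if it is simple, of CFT type, self-dual, $C_2$-cofinite and rational. We call a $\frac12\Z_{\ge0}$-graded VOA $W$ strongly rational if it is simple and $W^{(0)}$ is strongly rational. We allow $W^{(1)}=0$, in which case Ramond-twisted modules are ordinary modules. The algebras in \cite[Theorem 8.1]{KS} are strongly rational by conditions (b) and (d).

\begin{theorem}\label{main}
Let $W$ be a strongly rational $\frac12\Z_{\ge0}$-graded vertex operator algebra and let $s\in\C$. The characters of all Ramond-twisted $W$-modules satisfy \eqref{flat} if and only if one of the following holds.
\begin{enumerate}
\item $W\cong\C$ and $s\in\{-6,-6/5,18\}$.
\item $W\cong L(-22/5,0)$ and $s=-8/5$.
\item $W\cong\W_{-h^\vee/6}(\g,f_\theta)$ with $\g$ in the Deligne exceptional series, and $s$ is given by \eqref{svalue}.
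\item $W$ is isomorphic to the algebra $\W_*$ of central charge $24/5$ defined in \eqref{Wstar}, and $s=6$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the central charge, the number of modules, the signs of their conformal weights or the dimensions of their top levels. The algebra $\W_*$ satisfies condition (a), so the conclusion of \cite[Theorem 8.1]{KS} does not follow from (a) alone. Theorem~\ref{main} shows that $\W_*$ is the only exception with $W^{(1)}\ne0$.

The characters of $\W_*$ are not new. They appear as solutions of $(\flat_6)$ in \cite{KS}. Lee, Sun and Wang \cite{LSW} relate the family \eqref{flat} to intermediate Lie algebras, and the dimensions which they attach to $D_{6+1/2+1/2}$ are those occurring in these characters. The construction of $\W_*$ is Kawasetsu's substitution of $L(-3/5,0)$ for $V_1(A_1)$, performed twice inside $V_1(E_8)$. A recent physical realization of the algebras $\W(\g)$ is proposed in \cite{CGGK}.

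Several ideas in the proof have earlier sources. Extending by a simple current after tensoring with $V_1(A_1)$ comes from \cite{Kaw,KS}. The description of $\mathfrak{osp}(1|2)$ at level one as such an extension of $L(-3/5,0)$ is in \cite{CKL}. The distinguished module of minimal weight is Gannon's \cite{Gan}. Representations of $SL_2(\Z/N)$ are used to recover modular data in \cite{NRWW}.

After an overview in \S\ref{s:over}, we determine the possible values of $s$ in \S\ref{s:mlde}. Facts on VOAs are collected in \S\ref{s:voa}, and simple currents of small conformal weight are studied in \S\ref{s:sc}. The algebras in Theorem~\ref{main} are described in \S\ref{s:ident}. In \S\ref{s:ramond} we find a simple current among the Ramond-twisted modules, and in \S\ref{s:char} we finish the proof. Some comments follow in \S\ref{s:rem}.

\section{Overview of the proof}\label{s:over}

The congruence property and the positivity of characters leave ten values of $s$ for $W\ne\C$. Two of them are immediate.

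For the other eight, the difficulty is that the equation says nothing directly about the vacuum module. We therefore look for a Ramond-twisted module $\tilde K$ which consists of simple currents. The part of the modular group that is prime to $2$ does not see the difference between the twisted and untwisted sectors. Using $SL_2(\mathbb F_5)$, we compare the vacuum row of the $S$-matrix with a Ramond row, and an integrality argument produces $\tilde K$.

A self-dual simple current other than the vacuum has positive conformal weight. This forces $\tilde K$ to have weight $1/4$, $1/2$ or $3/4$. In the main case the weight is $3/4$. After tensoring with the weight $1/4$ module of $V_1(A_1)$, one half of $\tilde K$ generates a simple Lie algebra and the other half generates $\mathfrak{osp}(1|2)$. The first gives $\g$, and the second gives the Virasoro algebra $L(-3/5,0)$ that was assumed in condition (b). A comparison of growth rates shows that $W$ contains nothing more. Weight $1/2$ occurs only for $s=6$ and leads to $\W_*$.

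\section{Modular invariant spaces of solutions}\label{s:mlde}

In this section we restrict the parameter $s$. We write $\ee(x)=e^{2\pi ix}$ and $\zeta=\ee(1/5)$, and we denote the usual generators of $SL_2(\Z)$ by $S$ and $T$.

\subsection{Indicial roots}
Put $\nu=s/12+3/10$, so that \eqref{svalue} reads $\nu=h^\vee/(h^\vee+6)$. The indicial roots of \eqref{flat} are
\[
\alpha_1=\frac1{10}-\frac\nu2,\qquad \alpha_2=\frac9{10}-\frac\nu2,\qquad \alpha_3=\frac1{10}+\frac\nu2,\qquad \alpha_4=-\frac1{10}+\frac\nu2 .
\]
If $q^{\alpha_j}(1+a_1q+\cdots)$ is a solution, the next coefficient of the equation gives the following relations (see \cite[\S\S3.2--3.5]{KS}):
\begin{equation}\label{a1}
\begin{aligned}
(5\nu-6)\{(1-\nu)a_1-12\nu(5\nu-1)\}&=0&&(j=1),\\
(5\nu-9)\{(6-3\nu)a_1-(180\nu^2-88\nu+16)\}&=0&&(j=2),\\
(5\nu+1)\{(1+\nu)a_1-10\nu(6\nu-1)\}&=0&&(j=3),\\
(5\nu+4)\{\nu a_1-3(4\nu-1)(5\nu-1)\}&=0&&(j=4).
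\end{aligned}
\end{equation}

\subsection{The possible parameters}
A series $q^\alpha\sum_{n\ge0}a_nq^n$ with $\alpha\in\Q$, $a_n\in\Z_{\ge0}$ and $a_0>0$ is said to be of \emph{character type}, with \emph{exponent} $\alpha$.

\begin{proposition}\label{params}
Let $\cX$ be a space of solutions of \eqref{flat} which is spanned by functions of character type and contains a non-constant function. Suppose that $\cX$ is invariant under $SL_2(\Z)$ and that some $\Gamma(N)$ acts trivially. Let $I$ be the set of leading exponents of the non-zero elements of $\cX$. Then either $\nu\in\{6/5,-4/5\}$ and $\min I=-1/2$, or $\cX$ is irreducible and one of the following holds:
\begin{enumerate}
\item $\nu=1/6$ and $I=\{\alpha_3,\alpha_4\}$;
\item $\nu=5/6$ and $I=\{\alpha_1,\alpha_2\}$;
\item $\nu=4/5$ and $I=\{-3/10,\,3/10,\,1/2\}$;
\item $\nu\in\{1/4,1/3,2/5,1/2,3/5,2/3,3/4\}$ and $I=\{\alpha_1,\alpha_2,\alpha_3,\alpha_4\}$.
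\end{enumerate}
\end{proposition}

In cases (1)--(4) distinct indicial roots are incongruent modulo $\Z$. Hence each $\alpha\in I$ is the exponent of a unique solution $f_\alpha=q^\alpha(1+O(q))$.

\begin{proof}
The set $I$ consists of $d=\dim\cX$ indicial roots. Let $\Sigma$ be their sum. By \cite[Theorem 3.7]{Mas1}, the modular Wronskian of $\cX$ is $\eta^{24\Sigma}$ times a non-zero modular form on $SL_2(\Z)$ of weight $d(d-1)-12\Sigma$. Thus
\begin{equation}\label{wr}
\Sigma=\frac{d(d-1)}{12}-\frac k6\qquad\text{with }k\in\{0,2,3,4,\dots\}.
\end{equation}
The same holds for each invariant subspace. Also, $T$ is conjugate to $T^{\ell^2}$ in $SL_2(\Z/N)$ for $\ell$ prime to $N$, so the set $\ee(I)$ is stable under $t\mapsto t^{\ell^2}$.

The number $\beta=\min I$ is negative, since bounded modular functions are constant. It is the exponent of a function of character type, for which $a_1\ge0$. By \eqref{a1}, either we are in the exceptional case of the statement, or one of the following holds:
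\begin{gather*}
\beta=\alpha_1,\ \tfrac15<\nu<1;\qquad \beta=\alpha_4,\ 0<\nu<\tfrac15;\\
\beta=\alpha_2,\ \tfrac95<\nu<2;\qquad \beta=\alpha_3,\ -1<\nu<-\tfrac15 .
\end{gather*}
In these four cases $\beta>-2/5$.

If $d=1$, then \eqref{wr} gives $\beta=-1/3$ and $\cX=\C E_4/\eta^8$, so $a_1=248$. But $\beta=-1/3$ means $\nu=13/15$ or $\nu=-13/15$, and then \eqref{a1} gives $a_1=260$ or $403$. Hence $d\ge2$.

If $d=2$, then $I$ is $\{\alpha_1,\alpha_2\}$ or $\{\alpha_3,\alpha_4\}$, because the sums $0,\frac15,\frac45,1$ of the other pairs violate \eqref{wr}. If $d=3$, the omitted root is $\frac12+\frac k6$, so it is not the least one. Thus for every $d\ge2$ the number $\beta$ is $\alpha_1$ or $\alpha_4$, and $0<\nu<1$.

For $d=2$, the sums $1-\nu$ and $\nu$ and \eqref{wr} now give (1) and (2). For $d=3$ the omitted root is less than $9/10$, so it is $1/2$ or $5/6$. The first value gives (3). The second gives $\nu=2/15$ and $I=\{\pm1/30,1/6\}$. This is impossible, since $\ee(49/30)\notin\ee(I)$.

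In all remaining cases $\Sigma=d(d-1)/12$, and the elements of $I$ are incongruent modulo $\Z$. A proper decomposition of $\cX$ would give $\Sigma<d(d-1)/12$ by \eqref{wr}. So $\cX$ is irreducible.

Finally let $d=4$, so that $\nu\ne1/5,4/5$. Write $\cX=\cX_5\otimes\cX'$, where $\cX_5$ has level a power of $5$ and $\cX'$ has level prime to $5$. Since $\alpha_3-\alpha_4=1/5$, the dimension of $\cX_5$ is $2$ or $4$. The eigenvalues of $T$ on $\cX_5$ are fifth roots of unity, because a root of order $5^k$ with $k\ge2$ has at least ten images under the maps $t\mapsto t^{\ell^2}$.

If $\dim\cX_5=4$, it follows that $\nu=\alpha_3-\alpha_1$ is $2/5$ or $3/5$. If $\dim\cX_5=2$, the pairs $\ee(\alpha_1),\ee(\alpha_2)$ and $\ee(\alpha_3),\ee(\alpha_4)$ have the same $5$-parts. So $\ee(\nu)$ has order prime to $5$ and is the ratio of the eigenvalues of $T$ on $\cX'$. The image of $SL_2(\Z)$ in $PGL(\cX')$ is finite, non-cyclic and generated by elements of orders $2$ and $3$. It is therefore one of $\mathfrak S_3,\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$, and $\ee(\nu)$ has order $2$, $3$ or $4$.
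\end{proof}

\section{Vertex operator algebras}\label{s:voa}

In this section we state the known results that we use, and we describe the Ramond sector.

\subsection{Strongly rational VOAs}
Let $V$ be a strongly rational $\Z$-graded VOA of central charge $c$. For an irreducible module $X$, let $X'$ be its dual, $h_X$ its conformal weight and $\chi_X$ its character. Put $\theta_X=\ee(h_X)$ and $t_X=\ee(h_X-c/24)$. The index $0$ stands for $V$. The effective central charge is $\tilde c=c-24h_{\min}$, where $h_{\min}=\min_Xh_X\le0$. A non-zero vector of a module which is killed by $L_{-1}$ generates a copy of $V$ \cite{Li}.

\medskip\noindent
{\bf (V1)} \cite{Zhu,Hu,DLN}. The $V$-modules form a modular tensor category with twist $\theta$. The dimensions $d_X=d_{X'}$ are real and non-zero. The group $SL_2(\Z)$ acts unitarily on the space with orthonormal basis $(e_X)$, and $\sum_X\chi_X(\tau)e_X$ is equivariant. The matrix $S$ is symmetric, and
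\[
Te_X=t_Xe_X,\qquad S^2e_X=e_{X'},\qquad STS=T^{-1}ST^{-1},\qquad S_{X0}/S_{00}=d_X .
\]
The maps $X\mapsto S_{XY}/S_{0Y}$ are the characters of the fusion ring. Their values are algebraic integers, bounded in absolute value by the Frobenius--Perron dimension $\FP X$. One has $\FP X\ge1$, with equality exactly for simple currents.

\medskip\noindent
{\bf (V2)} \cite[Theorems I and II]{DLN}. The action factors through $SL_2(\Z/N)$ for some $N$, and $S$ has entries in $\Q(\ee(1/N))$. For $\ell\in(\Z/N)^\times$, let $\sigma_\ell$ be the corresponding Galois automorphism and put $\delta_\ell=\mathrm{diag}(\ell,\ell^{-1})$. There is a permutation $\hat\ell$ of the irreducible modules such that
\[
\delta_\ell e_{\hat\ell Y}=\pm e_Y,\qquad \sigma_\ell(S_{XY})=\pm S_{X,\hat\ell Y},\qquad t_{\hat\ell Y}=t_Y^{\ell^2}.
\]
These permutations commute with duality.

\medskip\noindent
{\bf (V3)} \cite{CKL,Car,DM1,McR1}. Let $X$ be a self-dual simple current. Then $d_X=\pm1$ and $4h_X\in\Z$. The leading term of the intertwining operator $X\times X\to V$ is a non-degenerate pairing on the top level $X_{h_X}$. If $\theta_X=\pm1$, then $V\oplus X$ is a simple vertex operator superalgebra, in which $X$ is even if $d_X=\theta_X$ and odd otherwise. The same holds for the sum over a four-group of simple currents on which $\theta$ is a character. Even extensions of this kind are unique up to isomorphism, and those of CFT type are strongly rational. Conversely, if a simple VOA is graded by an elementary abelian $2$-group with identity component $V$, its non-zero components are self-dual simple currents.

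\medskip\noindent
{\bf (V4)} \cite{DM1,DM2,Mas2}. The Lie algebra $V_1$ is reductive. Each simple subalgebra generates a simple affine VOA of positive integral level. A Cartan subalgebra of $V_1$ is spanned by a positive definite even lattice $\Lambda$ with $V_\Lambda\subset V$.

\subsection{Growth}
For a graded space $A$ put
\[
\gamma(A)=\liminf_{y\to0^+}\frac{12y}{\pi}\log\operatorname{tr}_Ae^{-2\pi yL_0}.
\]
This number is monotone under inclusions and superadditive on tensor products. By (V1), every finite sum of irreducible $V$-modules has $\gamma\le\tilde c$. For a level one affine VOA, and for the even part of the algebra $F(n)$ of $n$ free fermions, $\gamma$ is the central charge. It is $3/5$ for $L(-3/5,0)$ and $1$ for a universal Virasoro VOA.

\subsection{Ramond-twisted modules}\label{ss:ram}
Let $W$ be a strongly rational $\frac12\Z_{\ge0}$-graded VOA. Put $V=W^{(0)}$ and $J=W^{(1)}$.

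Suppose first that $J\ne0$, and write $JX=J\boxtimes X$. By (V3), $J$ is a self-dual simple current with $d_J=\theta_J=-1$. Hence $d_{JX}=-d_X$, and $J$ fixes no irreducible module. The balancing identity gives
\begin{equation}\label{bal}
S_{JX,Y}=(\theta_{JY}/\theta_Y)\,S_{XY},\qquad \theta_{JY}/\theta_Y=\pm1 .
\end{equation}
Let $\cR$ be the set of $Y$ with $\theta_{JY}=\theta_Y$. The irreducible Ramond-twisted $W$-modules are the modules $\tilde Y=Y\oplus JY$, one for each $J$-orbit in $\cR$ (see \cite{Yam}). Put $r=2$ and $\tilde e_X=e_X+e_{JX}$, and let
\[
\cH^\pm=\operatorname{span}\{e_Y\pm e_{JY}\mid Y\in\cR\},\qquad \cH=\cH^+\oplus\cH^- .
\]
If $J=0$, we let $\cR$ consist of all irreducible modules. We then put $r=1$, $\tilde Y=Y$ and $\tilde e_X=e_X$, and we let $\cH=\cH^+=\cH^-$ be the whole space.

In both cases, for every irreducible $X$,
\begin{equation}\label{Srow}
S\tilde e_X=r\sum_{Y\in\cR}S_{XY}e_Y,\qquad\text{hence}\qquad \sum_{Y\in\cR}|S_{XY}|^2=\frac1r .
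\end{equation}
By \eqref{bal}, the space $\cH^+$ is invariant under $SL_2(\Z)$, and $S\tilde e_0\in\cH^-$. If $J\ne0$, then $S$ and $T$ permute the three spaces $\cH^-$ and $\operatorname{span}\{e_X\pm e_{JX}\mid X\notin\cR\}$. Therefore \emph{every perfect subgroup of $SL_2(\Z/N)$ preserves $\cH^-$}.

\begin{lemma}[cf.\ \cite{Gan}]\label{o}
There is a self-dual $o\in\cR$ with $h_o=h_{\min}$ such that $S_{Xo}>0$ and $S_{Xo}/S_{0o}=\FP X$ for all $X$.
\end{lemma}

\begin{proof}
Since $\FP$ is a character of the fusion ring, it is given by a column $o$. This column is real, so $o'=o$. By \eqref{bal} we have $o\in\cR$. Put $v=\sum_X(\dim X_{h_{\min}})e_X$. Then
\[
(Sv)_X=\lim_{y\to\infty}e^{-2\pi y\tilde c/24}\chi_X(i/y)\ge0,
\]
and $Sv\ne0$. The numbers $S_{Xo}$ are non-zero and have a common sign, so $v_o=\sum_X(Sv)_XS_{Xo}$ is non-zero. Thus $v_o>0$, and the common sign is positive.
\end{proof}

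\section{Simple currents of small conformal weight}\label{s:sc}

In this section $V$ is a strongly rational $\Z$-graded VOA. We write $\sM(h)=L(-3/5,h)$ and $\sM=\sM(0)$. The irreducible $\sM$-modules have $h=0,\,3/4,\,1/5,\,-1/20$. We write $\sA=V_1(A_1)$, and $\sB$ for its simple current of weight $1/4$, which has $d_{\sB}=1$ and top level $\C^2$.

\subsection{Conformal weight at most $1/2$}

\begin{lemma}\label{pos}
A self-dual simple current $X\not\cong V$ has $h_X>0$.
\end{lemma}

\begin{proof}
Suppose $h=h_X\le0$. Replacing $V$ and $X$ by their fourth tensor powers, we may assume that $h\in\Z$ and $d_X=1$. Then $V\oplus X$ is a vertex algebra. For $u,u'\in X_h$ and $k\ge0$ we have $u_{(k)}u'\in V_{2h-k-1}=0$. So $X_h$ generates a commutative vertex algebra, that is, a commutative ring with the derivation $\partial=L_{-1}$.

By (V3) we can choose $u,u'$ with $(\partial^{-2h}u)\,u'=\mathbf 1$. Then $u'$ is a unit, so $0\ne u'^2\in V_{2h}$. Hence $h=0$ and $u'^2\in\C\mathbf 1$. Differentiating gives $\partial u'=0$, so $X\cong V$, a contradiction.
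\end{proof}

\begin{lemma}\label{free}
Let $X$ be a self-dual simple current with top level of dimension $n$.
\begin{enumerate}
\item If $h_X=1/2$, then $d_X=1$, the top level generates $F(n)$ in $V\oplus X$, and $n\le2\tilde c$.
\item If $h_X=1/4$, then $d_X=1$ and $n\le\tilde c+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_X=1/2$. The top level generates a free field algebra. If $d_X=-1$, these fields are even and contain a $\beta\gamma$-system. Then $V_1$ contains $\mathfrak{sl}_2$ at level $-1/2$, contrary to (V4). So the fields are $n$ free fermions, and $n/2\le\gamma(V)\le\tilde c$. For (2), apply (1) to the simple current $X\otimes\sB$ of $V\otimes\sA$.
\end{proof}

In the situation of \S\ref{ss:ram}, these two lemmas show that
\begin{equation}\label{hJ}
h_J\ge3/2\qquad\text{if }J\ne0 .
\end{equation}

\subsection{Conformal weight $3/4$}
Let $X$ be a self-dual simple current with $h_X=3/4$. By (V3),
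\[
\widehat X=V\otimes\sA\oplus X\otimes\sB
\]
is a $\Z$-graded VOA if $d_X=1$, and a $\Z$-graded superalgebra if $d_X=-1$. Its weight one space
\[
\mathfrak l=V_1\oplus\mathfrak{sl}_2\oplus(X_{3/4}\otimes\C^2)
\]
is a Lie (super)algebra with a non-degenerate invariant form. Let $\g_X$ be the ideal generated by the last two summands. It is also the subalgebra which they generate.

\begin{lemma}\label{34}
Put $n=\dim X_{3/4}$.
\begin{enumerate}
\item If $d_X=1$, then $\g_X$ is a simple Lie algebra at level one, $\mathfrak{sl}_2$ belongs to a long root, and $n=2h^\vee(\g_X)-4$.
\item If $d_X=-1$, then $n=1$ and $\g_X\cong\mathfrak{osp}(1|2)$. The difference $\omega_X$ of the Sugawara vectors of $\g_X$ and $\mathfrak{sl}_2$ is a Virasoro vector in $V$ of central charge $-3/5$. The space $X_{3/4}$ has $\omega_X$-weight $3/4$.
\item Let $Y$ be another self-dual simple current, with $h_Y=3/4$, $d_Y=-1$ and $h_{X\boxtimes Y}\in3/2+\Z_{\ge0}$. Then $\omega_Y$ commutes with $\g_X$ in $\widehat X$.
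\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (V4), $\mathfrak l$ is reductive. It contains only one copy of the adjoint $\mathfrak{sl}_2$-module, so $\mathfrak{sl}_2$ lies in a single simple ideal. This ideal contains all the doublets and hence equals $\g_X$. The product of its level and the Dynkin index of $\mathfrak{sl}_2$ is $1$. So both are $1$, and $\mathfrak{sl}_2$ belongs to a long root. Evaluating the Killing form on the coroot gives $8+2n=4h^\vee$.

(2) Let $\mathfrak h$ and $\Lambda$ be a Cartan subalgebra and a lattice as in (V4), and let $\alpha$ be the positive root of $\mathfrak{sl}_2$. Then $\mathfrak h$ acts semisimply on $X$, with weights in $\Lambda^*$. Take $0\ne x\in X_{3/4}$ of weight $\lambda$ and a highest weight vector $p\in\C^2$. The odd element $u=x\otimes p$ has weight $\mu=\lambda+\alpha/2$, and $(\mu|\mu)>0$.

Choose an odd $u'$ of weight $-\mu$ with $(u|u')=1$. By invariance $[u,u']=\pm\mu$, so
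\[
[[u,u],u']=2[u,[u,u']]\ne0 .
\]
Thus $[u,u]$ is a non-zero element of $V_1\oplus\mathfrak{sl}_2$ of weight $2\lambda+\alpha$, which forces $\lambda=0$. It follows that $x\mapsto[x\otimes p,x\otimes p]$ is a quadratic map from $X_{3/4}$ to a line, with no non-trivial zero. Hence $n=1$.

The bracket $\mathrm{Sym}^2\C^2\to V_1\oplus\mathfrak{sl}_2$ is non-zero and equivariant, so $\g_X\cong\mathfrak{osp}(1|2)$. At level one its Sugawara vector has central charge $2/5$. So $\omega_X$ has central charge $-3/5$, and it lies in $V$ because it is even and commutes with $\sA$. The odd currents have weights $1$ and $1/4$ for the two Sugawara vectors, which gives the last claim.

(3) By (V3) we can form the superalgebra
\[
V\otimes\sA\otimes\sA\ \oplus\ X\otimes\sB\otimes\sA\ \oplus\ Y\otimes\sA\otimes\sB\ \oplus\ (X\boxtimes Y)\otimes\sB\otimes\sB .
\]
The last summand has weights at least $2$. So all non-negative products of the weight one vectors of the second and third summands vanish. Hence $\g_X$ and $\g_Y$ generate commuting vertex subalgebras.
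\end{proof}

Since the top level of $\sM(3/4)$ is one-dimensional, part (1) shows that $d_{\sM(3/4)}=-1$.

\subsection{Two inequalities}
All Virasoro vectors below are built from currents and are killed by $L_1$. Put $c(\g)=\dim\g/(1+h^\vee)$, the central charge of $V_1(\g)$.

\begin{lemma}\label{growth}
Let $A\subset V$ be $\C\mathbf 1$ or a simple affine VOA of level one, with central charge $c_A$. Let $\omega^1,\dots,\omega^k$, where $k=1$ or $2$, be Virasoro vectors of central charge $-3/5$ which commute with each other and with $A$. Then $\gamma(V)\ge c_A+3k/5$. If equality holds and $c=c_A-3k/5$, then these vectors and $A$ generate a conformal subalgebra $A\otimes\sM^{\otimes k}$.
\end{lemma}

\begin{proof}
We use two standard facts. If a simple subalgebra commutes with another subalgebra, their tensor product embeds in $V$. If a graded subspace $E$ commutes with a Virasoro vector of central charge $c'$, the Virasoro module generated by $E$ has $E\otimes L(c',0)$ as a quotient. They give
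\[
\gamma(V)\ge c_A+\gamma(\langle\omega^i\rangle)+3(k-1)/5\qquad\text{for each }i .
\]
For $c'=-3/5$ and for $c'=0$, the universal Virasoro VOA has exactly one non-zero proper ideal. So $\langle\omega^i\rangle$ is either $\sM$ or the universal algebra. This proves the inequality, and in the case of equality each $\langle\omega^i\rangle$ is $\sM$.

If moreover $c=c_A-3k/5$, then $\omega-\omega_A-\sum_i\omega^i$ has central charge $0$ and commutes with $A\otimes\sM^{\otimes k}$. If it were non-zero, it would generate a universal Virasoro VOA and add $1$ to the growth.
\end{proof}

\begin{lemma}\label{kappa}
Put $\kappa(x)=10-72/(x+6)$. Every simple Lie algebra satisfies $c(\g)\ge\kappa(h^\vee)$, with equality exactly for the Deligne series.
\end{lemma}

\begin{proof}
The difference $c(\g)-\kappa(h^\vee)$ vanishes for the five exceptional algebras. For $\mathfrak{sl}_n$, $\mathfrak{so}_n$ $(n\ge7)$ and $\mathfrak{sp}_{2n}$ $(n\ge2)$ it equals, respectively,
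\[
\frac{(n-2)(n-3)}{n+6},\qquad\frac{(n-8)^2}{2(n+4)},\qquad\frac{(n-1)(2n-1)(n+4)}{(n+2)(n+7)} .\qedhere
\]
\end{proof}

\section{Identification of the examples}\label{s:ident}

In this section we check the ``if'' part of Theorem~\ref{main}, and we record some data for later use.

A non-zero constant solves \eqref{flat} exactly when $p_3=0$, which gives case (1). The characters of $L(-22/5,0)$ and of $\W(A_1)=\sM$ satisfy $(\flat_{-8/5})$ and $(\flat_{-3/5})$ by \cite[\S\S7, 9]{KS}.

\subsection{The minimal $\W$-algebras}
Let $\g\ne A_1$ belong to the Deligne series. With respect to a long root, write
\[
V_1(\g)=U\otimes\sA\oplus P\otimes\sB .
\]
Here $U$ is a lattice VOA or an affine VOA of positive integral level, and $P$ is a simple current with $\dim P_{3/4}=2h^\vee-4$. By \cite{Kaw},
\[
\W(\g)\cong U\otimes\sM\oplus P\otimes\sM(3/4).
\]
Its Ramond-twisted modules are listed in \cite[\S7]{KS}, where their characters are shown to satisfy \eqref{flat}. We need the following facts from that list.

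There is exactly one irreducible Ramond-twisted module of exponent $\alpha_1$, and its top level is one-dimensional. There is exactly one of exponent $\alpha_2$, namely
\[
K^{\st}=P\otimes\sM\oplus U\otimes\sM(3/4),
\]
and its top level has dimension $2h^\vee-3$. For $G_2$ and $F_4$ there are four modules, one for each exponent. For $A_2$,
\begin{equation}\label{A2}
\chi_{K^\st}=q^{11/15}(3+4q+10q^2+\cdots).
\end{equation}

\subsection{The algebra $\W_*$}
Let $\mathsf D_0,\mathsf D_v,\mathsf D_+,\mathsf D_-$ be the irreducible modules of the lattice VOA of type $D_6$, of conformal weights $0,1/2,3/4,3/4$. Their graded dimensions are
\begin{equation}\label{D6}
\begin{gathered}
\mathsf D_0:\ 1+66q+\cdots,\qquad \mathsf D_\pm:\ q^{3/4}(32+384q+\cdots),\\
\mathsf D_v:\ q^{1/2}(12+232q+1596q^2+\cdots).
\end{gathered}
\end{equation}
Abbreviate $\mathsf D_\lambda\otimes\sM(h)\otimes\sM(h')$ to $[\lambda,h,h']$, and put
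\begin{equation}\label{Wstar}
\W_*=[0,0,0]\oplus[v,\tfrac34,\tfrac34]\oplus[+,\tfrac34,0]\oplus[-,0,\tfrac34].
\end{equation}
The summands form a four-group of simple currents of weights $0,2,3/2,3/2$, and $d=\theta$ on each of them. By (V3), $\W_*$ is a strongly rational $\frac12\Z_{\ge0}$-graded VOA of central charge $24/5$.

\begin{proposition}
The characters of the Ramond-twisted $\W_*$-modules satisfy $(\flat_6)$.
\end{proposition}

\begin{proof}
The four-group acts freely on the modules $[\lambda,h,h']$, and each orbit has one member with $\lambda=0$. The irreducible Ramond-twisted modules are the sums over the orbits on which $\theta$ is constant. Since $\sM(3/4)\boxtimes\sM(-1/20)=\sM(1/5)$, these are the orbits of $[0,h,h']$ with $h,h'\in\{-1/20,3/4\}$.

Their conformal weights are $-1/10,\,7/10,\,7/10,\,1/2$, and the two middle modules have the same character. So the characters span a three-dimensional invariant space with exponents $-3/10,\,1/2,\,3/10$. The sum of these is $1/2$. By \cite[Theorem 4.3]{Mas1} the characters satisfy a monic MLDE of order three. Applying the Serre derivative $D-E_2/2$ gives a monic MLDE of order four with indicial roots $-3/10,\,3/10,\,1/2,\,1/2$. Such an equation is determined by its indicial roots, so it is $(\flat_6)$.
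\end{proof}

There is exactly one module of exponent $\alpha_1=-3/10$, and its top level is one-dimensional. We denote by $K^\st$ the unique module of exponent $3/10$, which is the orbit of $[v,0,0]$. From \eqref{D6} and the characters of $\sM$ one finds
\begin{equation}\label{Kstar}
\chi_{K^\st}=q^{3/10}(12+297q+2520q^2+\cdots),
\end{equation}
in agreement with \cite[Appendix B]{KS}.

\section{A simple current in the Ramond sector}\label{s:ramond}

From now on $W$ is strongly rational and its Ramond-twisted characters satisfy \eqref{flat}. We use the notation of \S\ref{ss:ram}. The span $\cX$ of these characters is invariant under $SL_2(\Z)$, and by (V2) it is fixed by some $\Gamma(N)$. By Lemma~\ref{o}, its least exponent is $-\tilde c/24$ and is attained by $\tilde o$.

\subsection{First reductions}\label{ss:first}
Suppose that an irreducible Ramond-twisted module has a character $q^\alpha(a_0+0\cdot q+\cdots)$. Then $L_{-1}$ kills its top level, so the module contains $V$. Hence $V\in\cR$, which means that $J=0$, and the module is $V$ itself. In particular $W=\C$ if $\cX$ consists of constants. We now assume that it does not, so that Proposition~\ref{params} applies.

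\begin{lemma}
The exceptional case of Proposition~\ref{params} does not occur.
\end{lemma}

\begin{proof}
In that case $t_o=-1$, and $t_Y\in\{-1,-\zeta,-\zeta^{-1}\}$ for all $Y\in\cR$. Since $S^2\tilde e_o=\tilde e_o$, the relation $STS=T^{-1}ST^{-1}$ gives
\[
\langle TS\tilde e_o,S\tilde e_o\rangle=\langle S\tilde e_o,\tilde e_o\rangle .
\]
The left side has negative real part. The right side is positive by Lemma~\ref{o}.
\end{proof}

Thus the character of each irreducible Ramond-twisted module is a multiple of some $f_\alpha$, and each $\alpha\in I$ occurs.

For $\nu=1/6$ the solution $f_{\alpha_3}$ has $a_1=0$, and for $\nu=1/4$ so does $f_{\alpha_4}$. In these cases $W=V$ has this solution as its character, and $c=-22/5$ or $-3/5$ respectively. The same solution is the character of $L(c,0)$, which is a quotient of the Virasoro subalgebra of $W$. Hence $W\cong L(c,0)$.

It remains to treat
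\[
\nu\in\{1/3,\,2/5,\,1/2,\,3/5,\,2/3,\,3/4,\,4/5,\,5/6\}.
\]
Here $\tilde o$ has exponent $\alpha_1$, so $\tilde c=12\nu-12/5$. For each of these values, \S\ref{s:ident} provides an algebra with a module $K^\st$. We call it the \emph{standard example}.

\begin{proposition}\label{K}
There is a self-dual simple current $K\in\cR$ such that $\chi_{\tilde K}=m\,\chi_{K^\st}$ for some positive integer $m$.
\end{proposition}

The proof requires several lemmas.

\subsection{The action of $SL_2(\mathbb F_5)$}
We may assume that $60\mid N$. Write $N=5^kN'$ with $5\nmid N'$. Correspondingly write
\[
SL_2(\Z/N)=G_5\times G',\qquad S=S_5S',\qquad T=T_5T' .
\]
We use the fact that, for $j\mid M$, the kernel of $SL_2(\Z/M)\to SL_2(\Z/j)$ is the normal closure of $T^j$ (see \cite{Wo}).

Let $\eta_X$ be the $5$-part of $t_X$, so that $T_5\tilde e_X=\eta_X\tilde e_X$. The group $G_5$ is perfect, so it preserves both $\cH^+$ and $\cH^-$. Since $\eta_Y^5=1$ for $Y\in\cR$, it acts on them through $SL_2(\mathbb F_5)$. The eigenvalues of $T_5$ on $\cH^+$ and on $\cH^-$ have the same multiplicities.

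Take $\ell\equiv2\pmod{5^k}$ with $\ell\equiv1\pmod{N'}$. Put $\delta=\delta_\ell\in G_5$ and $Y^*=\hat\ell Y$. Then $Y\mapsto Y^*$ preserves $\cR$ and its $J$-orbits. For $Y\in\cR$ it inverts $\eta_Y$ and fixes the prime-to-$5$ part of $t_Y$.

The irreducible representations of $SL_2(\mathbb F_5)$ of dimensions $5$ and $6$ have all fifth roots of unity as eigenvalues of $T$, so they do not occur in $\cH$. The others are listed below. All their eigenvalues are simple.
\[
\begin{array}{c|c|c}
\text{representation}&\text{eigenvalues of }T&S^2\\\hline
\mathbf 1&1&1\\
\mathbf 2&\zeta^{\pm2}&-1\\
\mathbf 2'&\zeta^{\pm1}&-1\\
\mathbf 3=\mathrm{Sym}^2\mathbf 2&1,\ \zeta^{\pm1}&1\\
\mathbf 3'=\mathrm{Sym}^2\mathbf 2'&1,\ \zeta^{\pm2}&1\\
\mathbf 4=\mathbf 2\otimes\mathbf 2'&\zeta^{\pm1},\ \zeta^{\pm2}&1\\
\mathbf 4'=\mathrm{Sym}^3\mathbf 2&\zeta^{\pm1},\ \zeta^{\pm2}&-1
\end{array}
\]
Put $a=(5+\sqrt5)/10$ and $b=(5-\sqrt5)/10$, so that $ab=1/5$. Consider the squared absolute values of the entries of $S$ in an orthonormal eigenbasis of $T$.
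\begin{itemize}
\item For $\mathbf 2$ they are $a$ on the diagonal and $b$ off it.
\item For $\mathbf 3$, in the order $\zeta,1,\zeta^{-1}$, the columns are $(a^2,2ab,b^2)$, $(2ab,(a-b)^2,2ab)$ and $(b^2,2ab,a^2)$.
\item For $\mathbf 4'$, every column contains $3a^2b$ or $3ab^2$.
\end{itemize}

\begin{lemma}\label{iso}
\begin{enumerate}
\item If $\nu\notin\frac15\Z$, then $\cH$ is a sum of copies of $\mathbf 2$.
\item If $\nu\in\frac15\Z$, then $G'$ acts on $\cH^+$ by scalars and $S_5^2=S^2$ there. The vector $\tilde e_o$ lies in the isotypic component of $\mathbf 4$ if $\nu=2/5$ or $3/5$, and in that of $\mathbf 3$ if $\nu=4/5$. Moreover, $\tilde o$ is the only irreducible Ramond-twisted module of exponent $\alpha_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), all $\eta_Y$ with $Y\in\cR$ equal $\zeta^{\pm2}$.

In case (2), $T'$ is a scalar $\pm1$ on $\cH^+$. So $G'$ acts by a character, and $S'^2=T'^{-6}=1$. The numbers $\eta_Y$ are the four primitive fifth roots of unity if $\nu=2/5$ or $3/5$. If $\nu=4/5$ they are $1,\zeta^{\pm1}$, and $\eta_o=\zeta$. As $S^2\tilde e_o=\tilde e_o$, the table shows that $\tilde e_o$ lies in the stated component.

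The eigenvalues of $T$ on $\mathbf 3$ and $\mathbf 4$ are simple. Therefore the component of $S\tilde e_o$ in the $\eta_o$-eigenspace is a multiple of $\tilde e_o$. But all its coordinates in that eigenspace are non-zero, by \eqref{Srow} and Lemma~\ref{o}. So the eigenspace in $\cH^+$ is a line.
\end{proof}

\begin{lemma}\label{crit}
Let $K\in\cR$ and put $z(Y)=|S_{KY}/S_{0Y}|^2$. If $z(Y^*)=z(Y)\ne0$ for all $Y\in\cR$, then $K$ is a simple current.
\end{lemma}

\begin{proof}
The numbers $z(Y)$ are algebraic integers, and $\sigma_{\ell'}(z(Y))=z(\hat\ell'Y)$ for all $\ell'$ by (V2). We claim that they are rational for $Y\in\cR$. Since $2$ is a primitive root modulo $5^k$, it suffices by the hypothesis to treat $\ell'\equiv1\pmod{5^k}$. Then $\delta_{\ell'}\in G'$.

For some $j\le4$ the operator $T'^j$ is a scalar on $\cH^+$. Indeed, we may take for $j$ the denominator of $\nu$ if $\nu=1/3,1/2,2/3,3/4$, and $j=1$ otherwise. So the kernel of $G'\to SL_2(\Z/j)$ acts on $\cH^+$ by scalars. As $\ell'\equiv\pm1\pmod j$, the operator $\delta_{\ell'}$ on $\cH^+$ is a scalar multiple of $1$ or of $S'^2$. By Lemma~\ref{iso}, $S'^2=\pm S^2$ or $S'^2=1$ on $\cH^+$.

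Hence $\hat\ell'Y$ lies in the $J$-orbit of $Y$ or of $Y'$. The function $z$ takes the same value on all these modules, which proves the claim.

Thus $z(Y)\ge1$ on $\cR$. By \eqref{Srow},
\[
\sum_{Y\in\cR}z(Y)|S_{0Y}|^2=\frac1r=\sum_{Y\in\cR}|S_{0Y}|^2 ,
\]
so $z=1$ on $\cR$. In particular $(\FP K)^2=z(o)=1$.
\end{proof}

\begin{lemma}\label{ratio}
Let $\Pi$ be $\mathbf 2$ or $\mathbf 3$. Let $X$ be an irreducible $V$-module with $\eta_X\ne1$ such that $\tilde e_X$ lies in the $\Pi$-isotypic component. Then for $Y\in\cR$,
\[
|S_{X,Y^*}|=\lambda\,|S_{XY}|,\qquad \lambda=\bigl|\Pi(S)_{\eta_Y^{-1},\eta_X}\big/\Pi(S)_{\eta_Y,\eta_X}\bigr| .
\]
\end{lemma}

\begin{proof}
The vector $x=S'\tilde e_X$ is an eigenvector of $T_5$ with eigenvalue $\eta_X$, and it lies in the same isotypic component. Since this eigenvalue is simple on $\Pi$, the vector $x$ generates a single copy of $\Pi$. In this copy, $\delta$ maps the $\eta_Y^{-1}$-component of $S_5x=S\tilde e_X$ to a multiple of its $\eta_Y$-component. The factor has absolute value $\lambda$. Now compare the coefficients of $e_Y$, using \eqref{Srow} and $\delta e_{Y^*}=\pm e_Y$.
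\end{proof}

Let $m_Y$ be the dimension of the top level of $\tilde Y$. For $\alpha\in I$ put $v_\alpha=\sum m_Y\tilde e_Y$, where the sum runs over the modules $\tilde Y$ of exponent $\alpha$.

\begin{lemma}\label{tops}
The ratios $\|v_\alpha\|/\|v_{\alpha_1}\|$ are the same for $W$ and for the standard example. If $\alpha$ is the exponent of $\widetilde{o^*}$, then $m_{o^*}/m_o=\|v_\alpha\|/\|v_{\alpha_1}\|$.
\end{lemma}

\begin{proof}
The function $\sum_{\tilde Y}\chi_{\tilde Y}\tilde e_Y=\sum_\alpha f_\alpha v_\alpha$ is equivariant. So the $v_\alpha$ span a representation dual to $\cX$, whose matrices in this basis depend only on $\nu$. It is irreducible, so its invariant Hermitian form is unique up to a factor. This proves the first claim.

For the second, $\delta v_\alpha$ is an eigenvector of $T$ in this span, and hence a multiple of $v_{\alpha_1}$. Since $\delta$ is a signed permutation, the claim follows on comparing the coefficients of $e_o$.
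\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{K}}]
Put $x_0=S'\tilde e_0=S_5^{-1}S\tilde e_0\in\cH^-$. It is an eigenvector of $T_5$ with eigenvalue $\eta_0$. By \eqref{Srow}, no coordinate of $S_5x_0$ on $\cR$ is zero. We distinguish three cases.

\medskip\noindent
{\bf 1. $\nu\notin\frac15\Z$.}
By Lemma~\ref{iso}, the vectors $\tilde e_0$, $\tilde e_o$ and $\tilde e_{o^*}$ lie in the isotypic component of $\Pi=\mathbf 2$. Choose $K\in\{o,o^*\}$ with $\eta_K=\eta_0$. By Lemma~\ref{o} and (V2), $K$ is self-dual and no $S_{KY}$ vanishes. Lemma~\ref{ratio}, applied to $X=K$ and to $X=V$, gives $z(Y^*)=z(Y)$. So $K$ is a simple current by Lemma~\ref{crit}.

Lemma~\ref{ratio} with $X=Y=o$ gives
\begin{equation}\label{oo}
|S_{o,o^*}|<S_{oo}.
\end{equation}
Hence $\FP o>\FP o^*\ge1$, and so $K=o^*$. The exponent of $\tilde K$ is then $\alpha_2$. By Lemma~\ref{tops} and \S\ref{s:ident}, $\chi_{\tilde K}=m_o\chi_{K^\st}$.

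\medskip\noindent
{\bf 2. $\nu=4/5$.}
By Lemma~\ref{iso}, the vectors $\tilde e_o$ and $\tilde e_{o^*}$ lie in the component of $\Pi=\mathbf 3$, so \eqref{oo} holds. Also, the $\zeta^{\pm1}$-eigenspaces of $T_5$ on $\cH^-$ are lines. So $\cH^-$ is the sum of a trivial representation and one copy of $\mathbf 2'$ or $\mathbf 3$. The vector $S_5x_0$ has non-zero components in all three eigenspaces, and this excludes $\mathbf 2'$.

Suppose that $\eta_0=1$. The middle column of $\mathbf 3$ gives $|S_{0,o^*}|=S_{0o}$. Then $|S_{X,o^*}|\le S_{Xo}$ for all $X$ by (V1). Both columns are unit vectors, so equality holds throughout. This contradicts \eqref{oo}.

Hence $\eta_0=\zeta^{\pm1}$, and $\tilde e_0$ lies in the component of $\mathbf 3$. The argument of case {\bf 1} now applies. It shows that $K=o^*$ is a self-dual simple current. The exponent of $\tilde K$ is $3/10$, and $\chi_{\tilde K}=m_o\chi_{K^\st}$.

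\medskip\noindent
{\bf 3. $\nu=2/5$ or $3/5$.}
By Lemma~\ref{iso} and the table, the $S^2$-invariant part of $\cH^+$ is a single copy of $\mathbf 4$. So each exponent belongs either to one self-dual module or to one pair of dual modules. For a pair, $\|v_\alpha\|^2/\|v_{\alpha_1}\|^2$ would be twice the square of a rational number. In the standard example it is a square. By Lemma~\ref{tops} there are therefore exactly four modules, and $\cH^+\cong\mathbf 4$.

Now $T_5$ has four simple eigenvalues on $\cH^-$, and $S_5x_0$ has a non-zero component for each of them. So $\cH^-$ is $\mathbf 4$ or $\mathbf 4'$. The four numbers $r^2|S_{0Y}|^2$ are the squared absolute values in the column $\eta_0$ of its matrix $S$. The numbers
\[
|S_{0Y}|^{-2}=\sum_X|S_{XY}/S_{0Y}|^2
\]
are algebraic integers. On the other hand, $r^2/(3a^2b)$ and $r^2/(3ab^2)$ have norm $125r^4/9$ and are not algebraic integers. Hence $\cH^-\cong\mathbf 4$.

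It follows that $z=1$ on $\cR$ for a module $K\in\cR$ with $\eta_K=\eta_0$. So the least Frobenius--Perron dimension in $\cR$ is $1$. These dimensions are proportional to the absolute values in the column $\eta_o$ of $\mathbf 4$, both for $W$ and for the standard example. In the latter, the least one occurs at the exponent $\alpha_2$. So we may take a simple current $K$ such that $\tilde K$ has exponent $\alpha_2$.

The dual $K'$ lies in the $J$-orbit of $K$, and $d_{K'}=d_K$, so $K'=K$. Finally $\chi_{\tilde K}=m_o\chi_{K^\st}$ by Lemma~\ref{tops}.
\end{proof}

\section{Characterization of the $\W$-algebras}\label{s:char}

In this section we complete the proof of Theorem~\ref{main}. Write $\tilde K=K_+\oplus K_-$, where $K_\pm$ is a self-dual simple current of dimension $\pm1$. If $J=0$, one of the two summands is absent. Let $h$ be the conformal weight of $\tilde K$, and let $n$ be the dimension of its top level. Then $n$ is $m$ times the number $n^\st$ in the following table.
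\[
\begin{array}{c|cccccccc}
\nu&1/3&2/5&1/2&3/5&2/3&3/4&5/6&4/5\\
\g&A_2&G_2&D_4&F_4&E_6&E_7&E_8&\text{--}\\\hline
n^\st&3&5&9&15&21&33&57&12\\
\tilde c&8/5&12/5&18/5&24/5&28/5&33/5&38/5&36/5
\end{array}
\]

\begin{lemma}\label{weight}
If $\nu\ne4/5$, then $h=3/4$. If $\nu=4/5$, then $h=1/2$ and $m=1$.
\end{lemma}

\begin{proof}
Since $n>1$, the module $\tilde K$ is not $V$, so $h>0$ by Lemma~\ref{pos}. The difference $h-h_o$ is a difference of exponents. It equals $4/5$ if $\nu\ne4/5$, and $3/5$ if $\nu=4/5$. As $h_o\le0$ and $4h\in\Z$, we get $h\in\{1/4,1/2,3/4\}$, with $h\le1/2$ if $\nu=4/5$.

If $h\le1/2$, the top level lies in $K_+$ by Lemma~\ref{free}. In every column $n^\st>\tilde c+1$, so $h\ne1/4$. If $h=1/2$, then $n\le2\tilde c$. This leaves only $\nu=4/5$ and $\nu=1/3$, both with $m=1$.

In the latter case $\tilde K$ would contain the odd part of $F(3)$. Its subspace of weight $5/2$ has dimension $12$, while \eqref{A2} allows only $10$.
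\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
By \S\ref{s:ident} and \S\ref{ss:first}, it remains to show that $W$ is the standard example for each $\nu$ in the table.

\medskip\noindent
{\bf The case $\nu\ne4/5$.}
Let $\g$ be the Lie algebra in the table, with dual Coxeter number $h^\vee$, and put $\kappa=\kappa(h^\vee)=12\nu-2$. Since $h=3/4$ and $\tilde K$ has exponent $\alpha_2$,
\[
c=\kappa-8/5,\qquad \tilde c=\kappa-2/5 .
\]
Put $n_\pm=\dim(K_\pm)_{3/4}$, so that $n_++n_-=m(2h^\vee-3)$. By Lemma~\ref{34}, $n_-\le1$, and hence $n_+>0$. By the same lemma, $\widehat K_+$ contains $V_1(\g')$ for a simple Lie algebra $\g'$ whose dual Coxeter number $h'$ satisfies $n_+=2h'-4$. Lemma~\ref{kappa} gives
\begin{equation}\label{chain}
\kappa(h')\le c(\g')\le\gamma(\widehat K_+)\le\tilde c+1=\kappa+3/5 .
\end{equation}
If $m\ge2$, then $h'\ge2h^\vee-1$. But
\[
\kappa(2h^\vee-1)-\kappa(h^\vee)=\frac{72(h^\vee-1)}{(h^\vee+6)(2h^\vee+5)}>\frac35\qquad(2\le h^\vee\le30),
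\]
contrary to \eqref{chain}. Hence $m=1$. As $n_+$ is even, we get $n_-=1$ and $h'=h^\vee$. In particular both $K_+$ and $K_-$ are present, and $J=K_+\boxtimes K_-$.

By \eqref{hJ} and Lemma~\ref{34}, the Virasoro vector $\omega_{K_-}$ commutes with $\g'$. Lemma~\ref{growth} improves \eqref{chain} to
\[
\kappa+3/5\le c(\g')+3/5\le\gamma(\widehat K_+)\le\kappa+3/5 .
\]
So $\g'$ belongs to the Deligne series by Lemma~\ref{kappa}, and $\g'\cong\g$ because $h'=h^\vee$. The central charge of $\widehat K_+$ is $\kappa-3/5$. By Lemma~\ref{growth}, $V_1(\g)\otimes\sM$ is a conformal subalgebra of $\widehat K_+$. Decomposing with respect to $\sA$, we obtain
\[
U\otimes\sM\subset V,\qquad P\otimes\sM\subset K_+ ,
\]
and the first inclusion is conformal.

The top level of $K_-$ has weight $3/4$ for $\sM$, and hence weight $0$ for $U$. The only irreducible $U$-module with a vector of weight $0$ is $U$. Thus $U\otimes\sM(3/4)\subset K_-$. So $\tilde K$ contains $K^\st$, and the two have the same character. Therefore
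\[
K_+=P\otimes\sM,\qquad K_-=U\otimes\sM(3/4).
\]

Let $Z$ be an irreducible $U\otimes\sM$-submodule of $V$. As $V$ is simple, $Z$ acts non-trivially on $K_-$. This gives a non-zero map $Z\boxtimes K_-\to K_-$ of $U\otimes\sM$-modules. Since $K_-$ is a simple current of $U\otimes\sM$, we get $Z\cong U\otimes\sM$. Now $\dim V_0=1$ shows that $V=U\otimes\sM$. Finally $J=K_+\boxtimes K_-=P\otimes\sM(3/4)$, and $W\cong\W(\g)$ by the uniqueness in (V3).

\medskip\noindent
{\bf The case $\nu=4/5$.}
Here $h=1/2$, so $c=24/5$, and $V\oplus K_+$ contains $F(12)=\mathsf D_0\oplus\mathsf D_v$. Free fermions split off as a tensor factor \cite{GS}. Therefore
\[
V=\mathsf D_0\otimes Y_0\oplus\mathsf D_v\otimes Y_v,\qquad K_+=\mathsf D_v\otimes Y_0\oplus\mathsf D_0\otimes Y_v ,
\]
where $Y_0$ is a VOA of central charge $-6/5$, and $Y_v$ has weights in $3/2+\Z_{\ge0}$.

If $J\ne0$, the monodromy of $J$ with $K_+$ is $\theta_{K_-}/(\theta_J\theta_{K_+})=-1$. So the fermions act on $J\oplus K_-$ with integral modes. It follows that
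\[
J=\mathsf D_+\otimes Y_+\oplus\mathsf D_-\otimes Y_- ,
\]
and that the zero mode of a non-isotropic fermion is a graded linear isomorphism from $J$ to $K_-$. By \eqref{hJ}, the weights of $Y_\pm$ lie in $3/4+\Z_{\ge0}$. If $J=0$, we put $Y_\pm=0$.

Let $y_1=\dim(Y_0)_1$, $y_2=\dim(Y_v)_{3/2}$ and $y_3=\dim(Y_+\oplus Y_-)_{3/4}$. We compare the weights $3/2$ and $5/2$ of $\tilde K$ with \eqref{Kstar}, using \eqref{D6}. This gives
\[
12y_1+y_2+32y_3=65,\qquad 232y_1+66y_2+384y_3\le924 .
\]
Eliminating $y_2$, we find $560y_1+1728y_3\ge3366$. The equation allows only $y_1\le5$ if $y_3=0$, and only $y_1\le2$ if $y_3=1$. Both cases violate this inequality. Hence $(y_1,y_2,y_3)=(0,1,2)$.

The simple algebra $W=\bigoplus_\lambda\mathsf D_\lambda\otimes Y_\lambda$ is graded by a four-group. We have seen that $Y_v$ and one of $Y_\pm$ are non-zero, so all four components are non-zero. The identity component is the fixed-point subalgebra of an involution of $V$. It is strongly rational by \cite{CM,McR2}, and hence so is $Y_0$.

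By (V3), the $Y_\lambda$ are self-dual simple currents of $Y_0$, with $Y_+\boxtimes Y_-=Y_v$. The components $\mathsf D_\pm\otimes Y_\pm$ are even and have twist $-1$, so $d_{Y_\pm}=-1$. By Lemma~\ref{34}(2) and $y_3=2$, both $Y_+$ and $Y_-$ have conformal weight $3/4$. By Lemma~\ref{34}(3), the Virasoro vectors $\omega_{Y_+}$ and $\omega_{Y_-}$ commute.

Since $\gamma(Y_0)\le\tilde c-6=6/5$, Lemma~\ref{growth} shows that these vectors generate a conformal subalgebra $\sM\otimes\sM$ of $Y_0$. The vacuum module is the only irreducible $\sM\otimes\sM$-module of integral weight, so $Y_0=\sM\otimes\sM$. By Lemma~\ref{34}(2), $Y_+=\sM(3/4)\otimes\sM$ and $Y_-=\sM\otimes\sM(3/4)$. Thus $W$ has the decomposition \eqref{Wstar}, and $W\cong\W_*$ by (V3).
\end{proof}

\section{Further remarks}\label{s:rem}

\noindent
{\bf (1) The resonant values.}
The values $s=54/5,\,18,\,-66/5,\,-6$ were left undecided in \cite[\S9]{KS}. By Theorem~\ref{main}, no strongly rational VOA occurs for $s=54/5$ or $-66/5$, and only $\C$ occurs for $s=18$ or $-6$.

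\medskip\noindent
{\bf (2) The value $h^\vee=24$.}
Formula \eqref{svalue} gives $s=6$ at $h^\vee=24$, the formal dual Coxeter number of $E_{7+1/2}$, as observed in \cite{KS}. So $\W_*$ takes the place of a minimal $\W$-algebra for $E_{7+1/2}$. Unlike the algebras $\W(\g)$, it has central charge different from $s$.

\medskip\noindent
{\bf (3) Self-duality.}
Theorem~\ref{main} becomes false if self-duality is removed from the definition of strong rationality. For $\g=A_2$ the algebra $U$ is the lattice VOA of $\Z\alpha$ with $(\alpha|\alpha)=6$. Replace the conformal vector $\omega$ of $\W(A_2)$ by $\omega+\partial\alpha/6$. The result is a $\Z$-graded simple, rational, $C_2$-cofinite VOA of CFT type with central charge $-8/5$. Its characters are the Ramond-twisted characters of $\W(A_2)$, so they satisfy $(\flat_{2/5})$. We do not prove that every example without self-duality arises from our list by such a shift of the conformal vector.

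\end{document}
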